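\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\I}[1]{\langle #1 \rangle}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[Minimal volume entropy via actions on trees]{Minimal volume entropy of 2--dimensional groups via actions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bregman and Clay determined which free-by-cyclic groups and 2--dimensional right-angled Artin groups have vanishing minimal volume entropy, and bounded the invariant away from zero for the others. We give short proofs of their theorems by comparing each condition with a single one: that the group acts on a tree with virtually abelian vertex stabilizers. The geometric estimates are proved from the definitions, and the constant $10^6$ in the lower bounds becomes $\sqrt2$. We also fill a gap in the original argument, at the passage from a tubular subgroup of finite index to the whole group.
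\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite connected simplicial complex of dimension $m$ with a piecewise Riemannian metric $g$. Balls in the universal cover $\tX$ grow at a well-defined exponential rate, the \emph{volume entropy}
\[ \ent(X,g)=\lim_{r\to\infty}\frac1r\log\vol B(\tx,r). \]
Normalizing and varying the metric gives Gromov's \emph{minimal volume entropy}~\cite{Gromov},
\[ \omega(X)=\inf_g\ \ent(X,g)\vol(X,g)^{1/m}. \]
On a closed hyperbolic manifold the hyperbolic metric is optimal, by work of Katok~\cite{Katok} and Besson--Courtois--Gallot~\cite{BCG}. For a general complex, the first question is whether $\omega(X)$ is zero.

Bregman and Clay~\cite{BC} answered this question for two families of groups. In their terminology, a \emph{$G$--complex} is a finite aspherical simplicial complex with fundamental group $G$. The least dimension of one is $\gd(G)$, and $\omega(G)$ is the infimum of $\omega(X)$ over the $G$--complexes of that dimension. A group is \emph{tubular} if it splits as a finite graph of groups with $\ZZ^2$ at each vertex and $\ZZ$ at each edge.

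The aim of this paper is to give short proofs of the three theorems of~\cite{BC}. We state them first, with $\sqrt2$ where the original lower bounds have $10^6$, and then describe the method.

\medskip\noindent{\it Free-by-cyclic groups.}
Let $F$ be a nontrivial free group of finite rank. For $\phi\in\Out(F)$ write $G_\phi=F\rtimes\I{t}$, where conjugation by $t$ represents $\phi$. The \emph{geometrically linear unipotent} (GLU) outer automorphisms are given by explicit formulas, recalled in Definition~\ref{def:glu}.

\begin{theorem}\label{thm:fbc}
For $\phi\in\Out(F)$, the following conditions are equivalent.
\begin{enumerate}
\item Every $G_\phi$--complex $X$ has $\omega(X)=0$.
\item $G_\phi$ has a tubular subgroup of finite index.
\item $\phi^k$ is GLU for some $k\geq1$.
\end{enumerate}
When they fail, $\omega(G_\phi)\geq\frac{\log3}{12\sqrt2}$.
\end{theorem}

\medskip\noindent{\it Right-angled Artin groups.}
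For a finite simplicial graph $\Gamma$, the group $A_\Gamma$ has a generator for each vertex and a commutation relation for each edge.

\begin{theorem}\label{thm:raag}
If $\gd(A_\Gamma)=2$, the following conditions are equivalent.
\begin{enumerate}
\item Every $A_\Gamma$--complex $X$ has $\omega(X)=0$.
\item $A_\Gamma$ is a free product of tubular groups and a free group.
\item $\Gamma$ is a forest.
\end{enumerate}
When they fail, $\omega(A_\Gamma)\geq\frac{\log3}{2\sqrt2}$.
\end{theorem}

Haulmark--Schreve~\cite{HS} and Li~\cite{Li} have since treated right-angled Artin groups of every dimension by homological methods.

\medskip\noindent{\it Flat trees.}
The third theorem is a general criterion. In it, $\underline\delta(G)$ is the uniform uniform growth rate (Section~\ref{sec:growth}) and $BS(1,-1)$ is the Klein bottle group.

\begin{theorem}\label{thm:criterion}
Suppose that $\gd(G)=2$, that $\underline\delta(G)>0$, and that each finitely generated subgroup of subexponential growth is trivial, $\ZZ$, $\ZZ^2$ or $BS(1,-1)$. Then every $G$--complex has $\omega(X)=0$ if and only if $G$ splits as a finite graph of groups with each edge group trivial or $\ZZ$, and each vertex group $\ZZ$, $\ZZ^2$ or $BS(1,-1)$.
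\end{theorem}

Call a simplicial $G$--tree \emph{flat} if its vertex stabilizers are finitely generated and virtually abelian. The tree may be a point. Say that $G$ has \emph{growth gap} $\delta>0$ if each finite subset of $G$ either generates a virtually abelian group or has exponential growth rate at least $\delta$. All of the geometry we need is contained in the next statement.

\begin{theorem}\label{thm:geometry}
Let $X$ be a finite connected simplicial complex with fundamental group $G$.
\begin{enumerate}
\item If $\dim X\geq2$ and $G$ has a flat tree, then $\omega(X)=0$.
\item If $\dim X=2$, and $G$ has growth gap $\delta$ and no flat tree, then $\omega(X)\geq\delta/(2\sqrt2)$.
\end{enumerate}
\end{theorem}

The proofs in~\cite{BC} use the fiber growth theorems of Babenko--Sabourau~\cite{BS}, whose lower bound rests on Papasoglu's inequality between Urysohn width and volume~\cite{Papasoglu}. They also use a comparison inequality to move between complexes. We quote none of these results. For (1), we stretch the given complex along one function, and a one-step count bounds the entropy. For (2), we observe that a nearly shortest compact set cutting $X$ into small pieces has small components itself. Since arbitrary compact sets are allowed to compete, there is no smoothing, transversality or induction on dimension.

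The algebra is also done directly with flat trees. As a result, Theorems~\ref{thm:fbc} and~\ref{thm:raag} no longer depend on Theorem~\ref{thm:criterion}, on Brinkmann's analysis of cyclic splittings~\cite{Brinkmann}, or on JSJ decompositions.

One step needs an argument that~\cite{BC} does not contain. In the arXiv version of that paper, the implication (2)$\Rightarrow$(1) of Theorem~\ref{thm:fbc} is deduced from the inequality $\omega(X')\leq d^{1/m}\omega(X)$ for a $d$--sheeted cover $X'\to X$. This carries vanishing from $X$ to $X'$, whereas the opposite direction is required. (For closed manifolds, the opposite direction is listed as unknown in~\cite{BCMM}.) We supply the step in Proposition~\ref{prop:descent}, using the structure trees of Dicks--Dunwoody~\cite{DD}. Their theorem is used nowhere else. The other inputs are textbook results and, for Theorem~\ref{thm:raag}, a theorem of Baudisch.

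\subsection{Outline of paper}
Section~\ref{sec:prelim} collects facts about growth and trees. Theorem~\ref{thm:geometry} is proved in Section~\ref{sec:geometry}. Sections~\ref{sec:criterion}, \ref{sec:fbc} and~\ref{sec:raag} are independent of one another, and prove Theorems~\ref{thm:criterion}, \ref{thm:fbc} and~\ref{thm:raag} respectively.

\subsection{Acknowledgements}
Several ideas are borrowed. The exchange argument in Lemma~\ref{lem:cover} is a 2--dimensional form of Papasoglu's~\cite{Papasoglu}, as streamlined by Nabutovsky~\cite{Nabutovsky}, and this is the source of the better constant. Balacheff--Pitsch~\cite{BP} bound the entropy of $2$--free groups by a related exchange. The stretched metrics and the use of short loops to control subgroups follow Babenko--Sabourau~\cite{BS}. The correspondence between covers by two open sets and trees appears in Capovilla--L\"oh--Moraschini~\cite{CLM}. The two growth gaps and the change of generators in Section~\ref{sec:glu} come from~\cite{BC}, and the argument with a cycle in Section~\ref{sec:raag} is in the spirit of Clay~\cite{Clay}.

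\section{Growth and trees}\label{sec:prelim}

This section fixes notation and records the elementary facts used later.

\subsection{Growth in groups}\label{sec:growth}
For a finite set $S\subset G$, let $b_k$ be the number of elements of $\I{S}$ of word length at most $k$. The \emph{exponential growth rate} of $S$ is $\delta(S)=\lim\frac1k\log b_k$, and $\underline\delta(G)$ is the infimum of the nonzero values of $\delta(S)$. If two words of length at most $l$ in $S$ generate a nonabelian free group, then $\delta(S)\geq\frac1l\log3$.

Suppose that $G=\pi_1(X)$ and that each element of $S$ moves a point $\tx\in\tX$ by at most $\rho$. Then a ball of radius $k\rho+O(1)$ about $\tx$ contains $b_k$ translates of a fixed top-dimensional simplex. Hence
\begin{equation}\label{eq:growth}
\delta(S)\leq\rho\cdot\ent(X,g).
\end{equation}

\subsection{Actions on trees}
Actions on trees are without inversions, and $G_v$ and $G_e$ denote stabilizers. We use Bass--Serre theory freely~\cite{Serre,Bass}, including the following facts. Two commuting elliptic elements have a common fixed vertex. Two elliptic elements with no common fixed vertex have hyperbolic product. A finitely generated subgroup with no fixed vertex has a unique minimal invariant subtree; the quotient of this subtree is finite, and by uniqueness the subtree is preserved by the normalizer of the subgroup.

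\begin{lemma}\label{lem:edge}
In a flat $G$--tree, an element $z$ that centralizes a nonabelian free subgroup $K\leq G$ fixes an edge.
\end{lemma}

\begin{proof}
If $z$ is hyperbolic, then $K$ acts on its axis by translations, so $[K,K]$ fixes the axis. If $z$ fixes exactly one vertex, then $K$ fixes that vertex. In both cases a vertex stabilizer contains a nonabelian free group, contrary to flatness.
\end{proof}

\section{Collapsing and non-collapsing}\label{sec:geometry}

Here we prove the two parts of Theorem~\ref{thm:geometry} in turn. Throughout, $p\colon\tX\to X$ is the universal cover.

\subsection{Collapsing}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}(1)]
Fix a metric $g$ on $X$ and a flat tree $T$. After subdividing $T$, there is a $G$--invariant map $c\colon T\to[0,1]$ sending each edge homeomorphically onto $[0,1]$. Each component of $\{c<1\}$ or $\{c>0\}$ contains exactly one vertex. As $G$ acts freely on $\tX$ and $T$ is contractible, there is a continuous equivariant map $f\colon\tX\to T$. The composition $c\circ f$ descends to a function $\lambda$ on $X$.

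Subdivide $X$ so that $\lambda$ varies by less than $\frac13$ on each simplex. Let $X_0$ be the union of the closed simplices that meet $\{\lambda\leq\frac23\}$, and $X_1$ the union of those that meet $\{\lambda\geq\frac13\}$. Then $\lambda<1$ on $X_0$ and $\lambda>0$ on $X_1$. So if $W$ is a component of $p^{-1}(X_i)$, its stabilizer fixes a vertex of $T$ and is virtually abelian. This stabilizer acts freely and cocompactly on $W$, so by the \v{S}varc--Milnor lemma $W$ has polynomial growth in its path metric. There are finitely many orbits of such components. Hence there is a polynomial $P$ such that, for each $L\geq1$ and each simplex $\sigma$ of $\tX$:
\begin{itemize}
\item[($*$)] the paths of $g$--length at most $L$ that start in $\sigma$, and stay in $p^{-1}(X_0)$ or stay in $p^{-1}(X_1)$, are together covered by $P(L)$ simplices.
\end{itemize}

Embed $X$ linearly in a Euclidean space and choose a smooth function $h$ there that equals $0$ on $\{\lambda\leq\frac13\}$ and $1$ on $\{\lambda\geq\frac23\}$. Put
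\[ g_L=g+L^2\,dh^2. \]
A path of $g_L$--length less than $L$ cannot meet both of these sets. So it stays in $X_0$ or in $X_1$, and ($*$) applies to its lifts. Cutting longer paths into $k$ equal pieces, we see that an open $g_L$--ball of radius $kL$ in $\tX$ is covered by $P(L)^k$ simplices. Therefore $\ent(X,g_L)\leq\frac1L\log P(L)$.

The volume form of $g_L$ is $\sqrt{1+L^2|dh|^2}$ times that of $g$, so $\vol(X,g_L)\leq CL$ for some constant $C$. With $m=\dim X\geq2$ we obtain
\[ \omega(X)\leq\frac{(CL)^{1/m}\log P(L)}{L}\longrightarrow0\qquad(L\to\infty).\qedhere \]
\end{proof}

\subsection{Non-collapsing}
Let $\dim X=2$, and give $X$ the length metric $d$ induced by a metric $g$. Given $R>0$, call a subset of $X$ \emph{small} if it lies in an open ball of radius $R$.

\begin{lemma}\label{lem:cover}
If $R^2>2\vol(X,g)$, then $X$ is the union of two open sets $U$ and $V$, all of whose components are small.
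\end{lemma}

\begin{proof}
Write $\ell$ for $1$--dimensional Hausdorff measure. Call a compact set $K\subset X$ \emph{separating} if the components of $X-K$ are small. The $1$--skeleton of a fine subdivision is separating and has finite length. Choose $\epsilon>0$ with $\vol(X,g)+\epsilon R<R^2/2$, and a separating set $K$ whose length is within $\epsilon$ of the infimum.

We claim that the components of $K$ are small too. If not, let $x$ be a point in one that is not small. For $0<r<R$, let $B_r$ be the open ball and $\Sigma_r$ the sphere of radius $r$ about $x$. The compact set $(K-B_r)\cup\Sigma_r$ is separating, because a connected set that avoids it lies either in $B_r$ or in $X-K$. By the choice of $K$, this gives $\ell(K\cap B_r)\leq\ell(\Sigma_r)+\epsilon$. On the other hand, the component of $K$ through $x$ leaves $B_R$, so the $1$--Lipschitz function $d(x,\cdot)$ maps $K\cap B_r$ onto $[0,r)$. Hence
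\[ r\leq\ell(K\cap B_r)\leq\ell(\Sigma_r)+\epsilon. \]
The coarea formula~\cite[\S3.2]{Federer}, applied in each open triangle, gives $\int_0^R\ell(\Sigma_r)\,dr\leq\vol(X,g)$. (The $1$--skeleton has finite length, so it contributes to $\ell(\Sigma_r)$ for only countably many $r$.) Integrating, we find $R^2/2\leq\vol(X,g)+\epsilon R$. This contradiction proves the claim.

Each component of the compact space $K$ is an intersection of clopen subsets of $K$, so it lies in a small clopen subset. Thus $K$ is a disjoint union of finitely many small compact sets. Enlarge these to disjoint small open subsets of $X$. Let $V$ be their union and let $U=X-K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}(2)]
Suppose that $\ent(X,g)\vol(X,g)^{1/2}<\delta/(2\sqrt2)$ for some $g$. Then we can choose $R$ with
\[ R^2>2\vol(X,g)\qquad\text{and}\qquad 2R\cdot\ent(X,g)<\delta. \]
Take $U$ and $V$ from Lemma~\ref{lem:cover}, with preimages $\widetilde U$ and $\widetilde V$ in $\tX$. Let $T$ be the bipartite graph with a vertex for each component of $\widetilde U$, a vertex for each component of $\widetilde V$, and an edge for each component of $\widetilde U\cap\widetilde V$. The Mayer--Vietoris sequence
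\[ 0=H_1(\tX)\to H_0(\widetilde U\cap\widetilde V)\to H_0(\widetilde U)\oplus H_0(\widetilde V)\to H_0(\tX)\to0 \]
shows that $T$ is a tree. We will show that it is flat, contrary to the hypothesis.

Let $W$ be a component of $\widetilde U$ or $\widetilde V$. Since $p(W)$ is small, $W$ is covered by the translates of some open ball $B=B(\tx,R)$ that it meets. Let $S$ be the finite set of $\gamma\in G$ with $d(\tx,\gamma\tx)<2R$. The balls $\gamma B$ and $\gamma'B$ are disjoint unless $\gamma^{-1}\gamma'\in S$, so the open sets $\gamma\I{S}B$ are disjoint for distinct cosets $\gamma\I{S}$. Being connected, $W$ lies in $\I{S}B$, and so its stabilizer lies in $\I{S}$. By~\eqref{eq:growth} we have $\delta(S)<\delta$. Hence $\I{S}$ is virtually abelian, as required.
\end{proof}

The two parts combine as follows.

\begin{corollary}\label{cor:dichotomy}
Suppose that $\gd(G)=2$ and that $G$ has growth gap $\delta$. Then every $G$--complex has $\omega(X)=0$ if and only if $G$ has a flat tree. If it has none, then $\omega(G)\geq\delta/(2\sqrt2)$.
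\end{corollary}

\section{The vanishing criterion}\label{sec:criterion}

To prove Theorem~\ref{thm:criterion}, it remains only to identify the stabilizers in a flat tree.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The hypotheses give $G$ a growth gap, and a splitting as in the statement gives a flat tree. By Corollary~\ref{cor:dichotomy}, it suffices to produce such a splitting from a flat tree.

Passing to a minimal subtree, we write $G$ as a finite graph of groups, each of which is trivial, $\ZZ$, $\ZZ^2$ or $BS(1,-1)$. Repeatedly collapse any edge that is not a loop and whose group maps onto an adjacent vertex group. Afterwards no vertex group is trivial, for otherwise the graph would have a single vertex and $G$ would be free.

Suppose that some edge carries $\ZZ^2$ or $BS(1,-1)$. Let $A\leq G$ be the amalgam or HNN extension defined by this edge, and $T$ its Bass--Serre tree. The edge group has finite index in the adjacent vertex groups, so $T$ is locally finite, and $T$ has no leaves by the previous step. Realize these groups by tori and Klein bottles, and the inclusions by covering maps. The resulting graph of spaces is compact, with universal cover $T\times\RR^2$. Since $T$ contains a line,
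\[ H^3(A;\ZZ A)\cong H^3_c(T\times\RR^2)\cong H^1_c(T)\neq0 \]
(see~\cite[VIII.7]{Brown}, and compare Bieri~\cite{Bieri}). This is impossible for a subgroup of a group with $\gd(G)=2$.
\end{proof}

\section{Free-by-cyclic groups}\label{sec:fbc}

Write $G=G_\phi=F\rtimes\I{t}$. After finding a growth gap, we prove Theorem~\ref{thm:fbc} by way of the implications
\[ \text{flat tree}\ \Rightarrow\ (3)\ \Rightarrow\ (2)\ \Rightarrow\ \text{flat tree}. \]
The first two occupy Section~\ref{sec:glu} and the last Section~\ref{sec:descent}.

\subsection{Subgroups and growth}
Let $A\leq G$. If $A\cap F$ is cyclic, then $A$ is trivial, $\ZZ$, $\ZZ^2$ or $BS(1,-1)$. Otherwise $A$ contains a nonabelian free group. Thus \emph{a tree for $G$, or for a subgroup containing $F$, is flat if and only if each $F_v$ is cyclic}. Recall also that each nontrivial element of $F$ lies in a unique maximal cyclic subgroup of $F$, which is its own normalizer in $F$.

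\begin{lemma}\label{lem:gap}
The group $G$ has growth gap $\frac16\log3$.
\end{lemma}

\begin{proof}
Suppose that $\I{S}$ is not virtually abelian. Some commutator $c$ of two elements of $S$ is nontrivial, and so lies in a maximal cyclic subgroup $C$ of $F$. If $scs^{-1}\in C$ for all $s\in S$, then $\I{S}$ normalizes $C$. This forces $\I{S}\cap F\leq C$, a contradiction. So for some $s\in S$ the elements $c$ and $scs^{-1}$ of $F$ generate a nonabelian free group, and both have length at most $6$.
\end{proof}

\subsection{Geometrically linear unipotent outer automorphisms}\label{sec:glu}
Suppose that $F$ splits over a finite graph $Y$ with infinite cyclic vertex groups and trivial edge groups. Choose a vertex $v_0$ and a maximal tree $Y_0$. Orient the edges of $Y_0$ away from $v_0$ and the other edges arbitrarily. These data give a basis of $F$, consisting of a generator $a_v$ of each vertex group and a stable letter $x_e$ for each edge $e$ outside $Y_0$.

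\begin{definition}[\cite{BC}]\label{def:glu}
We say $\phi$ is \emph{GLU} if, for some such basis and some integers $p_e,q_e,r_e$, it has a representative $\Phi$ with
\begin{equation}\label{eq:glu}
\Phi(a_v)=w_va_vw_v^{-1},\qquad
\Phi(x_e)=w_ua_u^{q_e}x_ea_v^{r_e}w_v^{-1}\quad(e\colon u\to v\text{ outside }Y_0),
\end{equation}
where $w_{v_0}=1$ and $w_v=w_ua_u^{p_e}$ for each edge $e\colon u\to v$ of $Y_0$.
\end{definition}

Take the words $w_v$ as above, let $\Phi$ be conjugation by an element $s$, and put $t_v=w_v^{-1}s$. Then $t_{v_0}=s$, and the recursion for $w_v$ together with~\eqref{eq:glu} rearranges to
\begin{equation}\label{eq:tubular}
\begin{aligned}
a_vt_v&=t_va_v&&\text{for each vertex }v,\\
t_v&=a_u^{-p_e}t_u&&\text{for }e\colon u\to v\text{ in }Y_0,\\
x_e\,(a_v^{r_e}t_v)\,x_e^{-1}&=a_u^{-q_e}t_u&&\text{for }e\colon u\to v\text{ outside }Y_0.
\end{aligned}
\end{equation}
Conversely, elements $t_v$ that satisfy~\eqref{eq:tubular} give~\eqref{eq:glu} with $s=t_{v_0}$ and $w_v=st_v^{-1}$.

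\begin{lemma}\label{lem:glu}
If $\phi$ is GLU, then $G_\phi$ is tubular.
\end{lemma}

\begin{proof}
The group $G_\phi$ has generators $a_v,t_v,x_e$ and defining relations~\eqref{eq:tubular}. This is the standard presentation of a graph of groups over $Y$ with vertex groups $\I{a_v,t_v}\cong\ZZ^2$ and infinite cyclic edge groups.
\end{proof}

\begin{proposition}\label{prop:glu}
If $F$ is nonabelian and $G$ has a flat tree, then $\phi^k$ is GLU for some $k\geq1$.
\end{proposition}

\begin{proof}
Consider pairs $(k,T)$ where $k\geq1$, $T$ is a flat tree for $\I{F,t^k}$, the graph $Y=F\backslash T$ is finite, and $t^k$ acts trivially on $Y$. Such pairs exist: take the minimal $F$--subtree of a flat $G$--tree, and a suitable $k$. Choose a pair for which $Y$ has the fewest edges. There is at least one edge, as $F$ is not cyclic. The $F$--orbit of any edge is invariant under $t^k$, and collapsing it must produce a tree that is not flat.

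This forces $F_e=1$ and $F_v\cong\ZZ$ for all $e$ and $v$. Indeed, suppose that $F_e\neq1$, and collapse the orbit of $e$. Within a collapsed subtree, adjacent groups $F_v$ intersect nontrivially, so they all lie in one maximal cyclic subgroup $C$. The stabilizer of the subtree in $F$ normalizes $C$ and hence lies in $C$. The new tree is therefore flat, a contradiction. Suppose next that $F_v=1$, and collapse an edge of $Y$ at $v$. The new vertex group of $Y$ is that of the other endpoint, or is $\ZZ$ if the edge is a loop. Again the new tree is flat.

Each edge $e$ of $T$ is now fixed by a unique element $z_e$ of the coset $Ft^k$. It normalizes $F_v\cong\ZZ$ at both endpoints. Doubling $k$ replaces $z_e$ with $z_e^2$, so we may assume that $z_e$ centralizes these groups. The elements of $Ft^k$ that fix a vertex $v$ then form a single coset of $F_v$, and all of them centralize $F_v$.

Lift a maximal tree $Y_0\subset Y$ to $T$ and identify it with its lift. Let $a_v$ generate $F_v$ for $v\in Y_0$. For each edge $e\colon u\to v$ outside $Y_0$, choose a lift $\tilde e$ that starts at $u$, and $x_e\in F$ such that $\tilde e$ ends at $x_ev$. This is a basis as in Definition~\ref{def:glu}. Let $t_{v_0}\in Ft^k$ fix $v_0$, and put $t_v=z_e$ for each edge $e\colon u\to v$ of $Y_0$.

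The first line of~\eqref{eq:tubular} holds by the choice of $k$. The second holds for some $p_e$ because $z_e$ also fixes $u$. The third holds for some $q_e$ and $r_e$ because $z_{\tilde e}$ fixes both $u$ and $x_ev$. Since conjugation by $t_{v_0}$ represents $\phi^k$, we are done.
\end{proof}

\subsection{From a subgroup of finite index to the whole group}\label{sec:descent}
When $\phi$ has finite order, finding a flat tree for $G$ involves splitting a virtually free group, as in Karrass--Pietrowski--Solitar~\cite{KPS}. So a tool related to Stallings's theorem on ends is to be expected here.

An \emph{$M$--cut} in a graph is a nonempty proper set of vertices that is joined to its complement by at most $M$ edges. A \emph{half-tree} is one of the two sides of an edge in a tree.

\begin{theorem}[{Dicks--Dunwoody~\cite[II.2.20--2.21 and \S II.1]{DD}; see also~\cite{Dunwoody,Hamann}}]\label{thm:DD}
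Let a group act on a connected graph $\Delta$, not necessarily locally finite, and let $M\geq1$. Then the group acts on a tree $T^*$, and there is an equivariant map $\nu\colon V\Delta\to VT^*$, such that the preimage of each half-tree is an $M$--cut and each $M$--cut is a finite Boolean combination of these preimages.
\end{theorem}

\begin{proposition}\label{prop:descent}
If $F$ is nonabelian and $G$ is virtually tubular, then $G$ has a flat tree.
\end{proposition}

\begin{proof}
Choose a normal subgroup $H$ of finite index in $G$ that acts on a tree $T$ with vertex stabilizers $\ZZ^2$ and edge stabilizers $\ZZ$. The group $N=H\cap F$ is normal in $G$ and of finite index in $F$, and $H/N\cong\ZZ$. Hence each $N_v$ is infinite cyclic. Replace $T$ with the minimal $N$--subtree, so that $N\backslash T$ is finite. Then $NH_e$ has finite index in $H$ for each edge $e$. Therefore $H_e$ injects into $H/N$, and $N_e=1$.

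Let $E$ be the set of nontrivial elements of $H$ that fix an edge of $T$; it is disjoint from $F$. An element fixing the edge $[u,v]$ centralizes $\I{N_u,N_v}$, which is a nonabelian free group because $N_u\cap N_v=1$. Its conjugates in $G$ also centralize nonabelian subgroups of $N$. So by Lemma~\ref{lem:edge}, $E$ is invariant under conjugation by $G$.

\smallskip\noindent{\it A graph on which $G$ acts.}
Let $\Omega$ be the disjoint union of the coset spaces $G/\I{z,z'}$, where $z,z'\in E$ commute and may be equal. Every point stabilizer is a subgroup of $H$ of this same form, and so fixes a vertex of $T$. Thus there is an $H$--equivariant map $\pi\colon\Omega\to VT$.

Fix $z\in E$ and let $o\in G/\I{z}$ be the trivial coset. For each $s$ in a finite generating set of $G$, join an edge fixed by $z$ to an edge fixed by $szs^{-1}$ by a path in $T$. The edge stabilizers along this path give elements $z=z_0,z_1,\dots,z_l=szs^{-1}$ of $E$. Consecutive ones commute, as vertex stabilizers are abelian. In the sequence of cosets
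\[ o,\quad\I{z_0,z_1},\quad\I{z_1,z_2},\quad\dots,\quad\I{z_{l-1},z_l},\quad so, \]
any two consecutive terms are fixed by a common $z_i$. Join consecutive terms by an edge when they are distinct, and let $\Delta$ be the union of the $G$--translates of these finitely many paths. The graph $\Delta$ is connected, since the elements $s$ generate $G$. As $z_i\notin F$, the subgroup $N\I{z_i}$ has finite index in $G$. Hence $\Delta$ has finitely many $N$--orbits of edges.

Let $M$ be the sum of the distances $d_T(\pi x,\pi y)$ over representatives $\{x,y\}$ of these orbits. Since $N$ acts freely on the edges of $T$, a given edge of $T$ lies on $n[\pi x,\pi y]$ for at most $d_T(\pi x,\pi y)$ elements $n\in N$. So the preimage in $V\Delta$ of any half-tree of $T$ is joined to its complement by at most $M$ edges. Apply Theorem~\ref{thm:DD} to $G$, $\Delta$ and $M$.

\smallskip\noindent{\it The tree $T^*$ is flat.}
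Let $w$ be a vertex of $T^*$, and suppose that some $a\in N_w$ is hyperbolic on $T$. Then $a$ has no finite orbit in $V\Delta$. So no nontrivial power of $a$ preserves an $M$--cut, and hence none fixes an edge of $T^*$. It follows that each edge of $T^*$ lies on only finitely many of the segments $a^j[w,\nu o]=[w,\nu(a^jo)]$, $j\in\ZZ$.

Thus the preimage of each half-tree of $T^*$ contains $a^jo$ either for finitely many $j$ or for all but finitely many $j$. This property passes to finite Boolean combinations, and so to all $M$--cuts. But an edge on the axis of $a$ in $T$ defines an $M$--cut that contains $a^jo$ for $j\gg0$ and not for $j\ll0$. This is a contradiction.

Hence every element of $N_w$ is elliptic on $T$. Each nontrivial one fixes exactly one vertex, and they all fix the same vertex, as otherwise a product of two would be hyperbolic. So $N_w$ is cyclic. It has finite index in the free group $F_w$, which is therefore cyclic too.
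\end{proof}

\subsection{Proof of Theorem~\ref{thm:fbc}}

\begin{proof}
The mapping torus of a graph map representing $\phi$ is aspherical. The group $G$ is not free, since it has a nontrivial finitely generated normal subgroup of infinite index. So $\gd(G)=2$. By Corollary~\ref{cor:dichotomy} and Lemma~\ref{lem:gap}, condition (1) holds exactly when $G$ has a flat tree, and otherwise $\omega(G)\geq\frac{\log3}{12\sqrt2}$.

If $F\cong\ZZ$, then a point is a flat tree, $\phi^2$ is the identity and $G_{\phi^2}=\ZZ^2$, so all three conditions hold. Now let $F$ be nonabelian. A flat tree gives (3) by Proposition~\ref{prop:glu}. Condition (3) gives (2) by Lemma~\ref{lem:glu}, since $G_{\phi^k}=\I{F,t^k}$ has index $k$ in $G$. Finally, (2) gives a flat tree by Proposition~\ref{prop:descent}.
\end{proof}

\section{Right-angled Artin groups}\label{sec:raag}

Baudisch~\cite{Baudisch} showed that any two noncommuting elements of $A_\Gamma$ generate a free group of rank $2$. It follows that $A_\Gamma$ has growth gap $\log3$. With this in hand, Theorem~\ref{thm:raag} reduces to a short argument about fixed subtrees.

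\begin{proof}[Proof of Theorem~\ref{thm:raag}]
By Corollary~\ref{cor:dichotomy}, condition (1) holds exactly when $A_\Gamma$ has a flat tree, and otherwise the stated bound holds.

Assume (3). The group $A_\Gamma$ is the free product of the groups of the components of $\Gamma$, and isolated vertices contribute a free group. Every other component is built from an edge by attaching leaves. Attaching a leaf $v$ at $u$ amalgamates $\I{u,v}\cong\ZZ^2$ with the previous group along $\I{u}$, which lies in one of its vertex groups. So these components have tubular groups, and (2) holds.

Assume (2). Joining the graphs of groups of the factors by edges with trivial group, we obtain a splitting whose Bass--Serre tree is flat.

Finally, suppose that $A_\Gamma$ has a flat tree and that (3) fails. Let $v_1,\dots,v_k$ be a shortest cycle in $\Gamma$. It has no chords, and $k\geq4$ because $A_\Gamma$ does not contain $\ZZ^3$. Each $v_i$ centralizes the free group $\I{v_{i-1},v_{i+1}}$, so its fixed subtree $T_i$ is nonempty by Lemma~\ref{lem:edge}. Cyclically consecutive subtrees meet, since the elements commute. Other pairs are disjoint, by flatness. The shortest segment from $T_1$ to $T_3$ lies in every connected set that meets both. It therefore lies in $T_2$ and also in $T_4\cup\dots\cup T_k$. These two sets are disjoint, a contradiction.
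\end{proof}

\end{document}
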